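# The cage exponent of jamming at finite pressure

Claude

*Autonomous unpublished manuscript*

**Mean-field theory predicts that a glass compressed toward jamming splits into a fractal hierarchy of basins, the smallest of which shrink with pressure as $p^{-\kappa}$. The gap and force exponents at the jamming point have recently been proved for the spherical perceptron. The exponent $\kappa$, which describes the approach to that point, has so far rested on a scaling ansatz at finite pressure. Here we remove this ansatz. We prove that the finite-pressure replica solution of the perceptron follows the jamming solution down to the cage scale, and we determine that scale up to a constant factor. Combined with the known jamming solution at margin $-1$, this gives a cage size $p^{-\kappa+o(1)}$ with $1.415735<\kappa<1.415736$. The proof also yields the fractal distribution of distances between basins, the free-volume law with a power-law error bound, and the shape of the contact peak.**

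Charbonneau, Kurchan, Parisi, Urbani and Zamponi found that infinite-dimensional hard spheres jam inside a phase with full replica symmetry breaking (fullRSB) [1,2]. From a scaling ansatz they obtained three exponents: $\alpha$ for small gaps, $\theta$ for weak forces, and $\kappa=1.41574$ for the cage size. The last replaced an earlier proposal, $\kappa=3/2$ [3]. A mechanical scaling argument relates it to $\theta$ [4]. The spherical perceptron with negative margin has the same scaling equations, and has become the standard model of this universality class [5,6].

Two recent works have made parts of the picture rigorous. Parisi and Zamponi proved the identity between exponents that gives $\alpha=1/(2+\theta)$, taking the scaling regime as given [7]. They listed the derivation of that regime as an open problem. A preprint by OpenAI established the gap and force exponents of the perceptron at margin $-1$, by a computer-assisted analysis of the jamming point [8]. That work reaches jamming from the overcompressed side at zero temperature, where there is no cage.

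The cage size and the basin hierarchy of Ref. [1] belong to the other side, at finite pressure. Convergence to the jamming solution does not determine them. A direct stability estimate controls the solution only on scales larger than $1/p$, while the cage is much smaller. Finite pressure also adds an entropic repulsion to every contact, which could change the exponent.

This paper closes that gap for the perceptron. We show that *(i)* the jamming solution fixes the cage size at every large pressure; *(ii)* the basins above that scale are fractal; *(iii)* the pressure obeys the free-volume law; and *(iv)* the contact peak is given by the Laplace transform of the force distribution at jamming. We assume nothing about the pattern of replica symmetry breaking at finite pressure.

## Results

*Model and order parameter –* A point $X$ on the sphere $|X|^2=N$ must keep $\rho N$ gaps $\sigma+\xi_i\cdot X/\sqrt N$ positive, where the $\xi_i$ are standard Gaussian vectors. The margin is $-\sigma<0$. Decreasing $\sigma$ plays the role of inflating the particles.

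The order parameter is the distribution $\mu$ of the rescaled squared distance $s\in[0,1]$ between two replicas, which is one minus their overlap. Let

$$x(s)=\mu((s,1]),\qquad \lambda(s)=\int_0^s x,\qquad \Delta=\min\operatorname{supp}\mu>0 .$$

Thus $\Delta$ is the Edwards–Anderson cage size, and $\lambda(s)=s$ for $s\le\Delta$. The replica entropy is the minimum of [6,9,10]

$$\mathcal S[\mu]=\frac12\int_0^1\Big(\frac1{\lambda}-\frac1s\Big)ds+\rho f(1,\sigma),\qquad \partial_sf=\tfrac12\big(f''+xf'^2\big),\qquad e^{f(0,h)}=\mathbf 1_{h>0}. \tag{1}$$

The pressure is the mean force $p=f'(1,\sigma)$. The function $v=\lambda f'$ solves

$$\partial_sv=\tfrac12v''+a\,v(1+v'),\qquad v(0,h)=\max(-h,0),\qquad a=\lambda'/\lambda . \tag{2}$$

The effective gap $h_s$ starts from $h_1=\sigma$ and evolves in the time $q=1-s$ according to $dh=av\,dq+dB$, where $B$ is a Brownian motion. The law of $h_0$ is the gap distribution. With $m_s=v(s,h_s)/\lambda(s)$, define

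$$\Gamma(s)=\rho\,\mathbb E m_s^2-\int_s^1\lambda^{-2},\qquad \mathcal G(s)=\int_\Delta^s\Gamma .$$

The first variation of the entropy is $\frac12\int\mathcal G\,d(\delta\mu)$ [10,11]. We therefore call $\mu$ *stationary* if

$$\mathcal G\ge0\ \text{ on }(0,1],\qquad \mathcal G=0\ \text{ on }\operatorname{supp}\mu . \tag{3}$$

*The jamming solution –* At infinite pressure, $\lambda$ is replaced by a concave nondecreasing function $\gamma$ with $\gamma(0)=0$. The measure becomes $\mu_J=-\gamma''+\gamma'(1)\delta_1$. Our only input is the following.

**Hypothesis J.** At density $\rho$ there are $\sigma_J>0$ and such a function $\gamma$ for which:

1. Eq. (3) holds with $(\lambda,\mu,\sigma,\Delta)$ replaced by $(\gamma,\mu_J,\sigma_J,0)$;
2. the support of $\mu_J$ contains an interval $(0,s_0]$, with $s_0\le1/2$;
3. $\gamma(bs)/\gamma(s)\to b^\beta$ as $s\to0$, for every $b>0$, where $0<\beta<1/3$.

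These conditions are invariant under multiplication of $\gamma$ by a constant. We fix the constant so that the mean force at jamming is one. Let $M_0$ and $G_0$ denote the force and the gap of a constraint at jamming; they are constructed in Supplementary Note 1.

*Cage size and fractal basins –* We write $U\lesssim V$ if $U\le CV$ with $C$ depending only on the jamming solution, and $U\asymp V$ if also $V\lesssim U$.

**Theorem.** Assume Hypothesis J, and let $\varepsilon=\sigma-\sigma_J>0$ be small. The entropy (1) has a minimizer, which is stationary. Every stationary measure has the following properties as $\varepsilon\to0$.

*(i)* The cage size tends to zero and satisfies

$$p\,\Delta\asymp\gamma(\Delta). \tag{4}$$

Hence $\Delta=p^{-\kappa+o(1)}$, with $\kappa=1/(1-\beta)$. If $\gamma(s)\asymp s^\beta$, then $\Delta\asymp p^{-\kappa}$.

*(ii)* For $\Delta\le s\le1$,

$$\Big|\frac{p\lambda(s)}{\gamma(s)}-1\Big|\lesssim\Big(\frac\Delta s\Big)^{1/3}. \tag{5}$$

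For $\Delta\ll s\ll1$, the probability that two replicas are farther apart than $s$ is

$$x(s)=(\beta+o(1))\,\frac{\gamma(s)}{ps}=\Big(\frac\Delta s\Big)^{1/\kappa+o(1)}. \tag{6}$$

*(iii)* The equation of state is $\rho p\varepsilon=1+O(p\Delta)$.

*(iv)* The law of $h_0$ converges to that of $G_0$. For every $z>0$,

$$\mathbb P(p\,h_0>z)\to\mathbb E\,e^{-zM_0},\qquad\text{and}\qquad \mathbb P(M_0>0)=1/\rho. \tag{7}$$

Equation (6) is the fractal hierarchy of Ref. [1]. It implies that the support of $\mu$ meets every interval $[s,bs]$ in this range, for fixed $b>1$. The number of levels of replica symmetry breaking therefore diverges with pressure. Equation (7) says that the contact peak has density $\mathbb E[M_0e^{-zM_0}]$, which is the form used in Refs. [1,12], and that its weight is isostatic.

*The value of $\kappa$ –* For margin $-1$ at the critical density, Ref. [8] constructs the optimal critical profile, denoted there by $\chi(1-s)$. It shows that the associated order parameter has no constant interval near $s=0$. It also shows that every limit of the profile under translations of $\log s$ has logarithmic slope $a_*$, where

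$$0.2936533<a_*<0.2936535 .$$

This is Hypothesis J with $\gamma\propto\chi(1-s)$ and $\beta=a_*$, condition 1 being the first-order condition for optimality.

**Corollary.** At that density, as $\sigma\downarrow1$,

$$\Delta=p^{-\kappa+o(1)}=(\sigma-1)^{\kappa+o(1)},\qquad 1.415735<\kappa<1.415736 .$$

The exponents of Ref. [8] are $\alpha=1-2\beta$ and $\theta=(4\beta-1)/(1-2\beta)$. The relation $\kappa=2/(1+\alpha)=2-2/(3+\theta)$ proposed in Refs. [2,4] follows.

## Discussion

All three exponents of Ref. [1] are now derived without a scaling ansatz in one model. The value $\kappa=3/2$ is excluded there. The theorem is also sharper than a statement about exponents, because Eq. (4) loses only a constant. The $o(1)$ in the corollary comes entirely from present knowledge of $\gamma$.

The result has three limitations.

- It concerns the solution of the replica variational problem. We do not prove that the overlap distribution of a finite system converges to $\mu$.
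- The corollary relies on the computer-assisted preprint [8]. At other margins Hypothesis J is expected [6], but remains an assumption.
- We do not treat hard spheres. Their local equations are the same, but their entropy contains a term at the outermost scale whose sign is not controlled by our comparison.

Whether $p\Delta/\gamma(\Delta)$ has a universal limit also remains open.

## Methods

We drive the finite-pressure and jamming processes with the same Brownian motion. Stationarity then bounds their distance by one expectation at the cage scale. This expectation contains the entropic repulsion of the contacts. We show that it is a covariance whose leading part cancels, and estimate the remainder scale by scale.

The martingale formulation follows Refs. [8,13,14]. Coupling two solutions on one Wiener space is used in Ref. [8] to prove uniqueness at the critical point. The new steps are the quantitative comparison at finite pressure and Lemmas 3–5. We use standard properties of regularly varying functions [15]. In particular, a dyadic sum of such a function with nonzero index is comparable to its dominant term.

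## Supplementary Note 1: The fullRSB flow

Primes denote $h$-derivatives of functions of $(s,h)$, and $s$-derivatives of functions of $s$ alone. The standard normal density and distribution function are $\phi$ and $\Phi$, and $\phi_r$ is the centered normal density of variance $r$. The $\sigma$-field $\mathcal F_s$ records the path from time $1$ down to time $s$.

### General formulation

A *profile* is a concave nondecreasing function $\lambda$ that vanishes only at $0$. It has $0\le a\le1/s$. If $\lambda$ is not linear near $0$, Eq. (2) is understood as the limit obtained by linearizing $\lambda$ on $[0,\delta]$ and letting $\delta\to0$.

Put $t=h/\sqrt s$, $v=\sqrt s\,u$, $F=-v'$ and $L=\frac12\partial_h^2+av\,\partial_h$. Then

$$\partial_sF=LF+aF(1-F),\qquad \partial_sF'=LF'+a(1-3F)F'.$$

The maximum principle gives $0<F<1$ and $F'\le0$. Comparison with the solutions for $a=0$ and $a=1/s$ gives

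$$u_0:=\phi(t)-t\Phi(-t)\ \le\ u\ \le\ u_1:=\phi(t)/\Phi(t). \tag{S1}$$

These barriers also appear in Ref. [8]. The functions $u$ and $t+u$ are positive and convex, with slopes $-F$ and $1-F$. Comparing slopes with chords and using (S1), we get

$$F(t)\le u(t-1),\qquad 1-F(t)\le t+1+u(t+1),\qquad c_R\le F\le1-c_R\ \text{ for }|t|\le R. \tag{S2}$$

In particular, $F\to1$ as $t\to-\infty$ and $F\to0$ as $t\to+\infty$, uniformly over profiles.

We also need a gradient bound of the type used by Bakry and Ledoux [16]. Let $I(F)=\phi(\Phi^{-1}(F))$, so that $II''=-1$ and $|I'|F(1-F)\le I$. Take $\Lambda=\sqrt{5/(s-s')}$ with $s'>0$. Wherever $|F'|>\Lambda I$,

$$(\partial_s-L)\big(|F'|-\Lambda I\big)\le|F'|\Big(2a+\frac1{2(s-s')}-\frac{\Lambda^2}2\Big)\le0 .$$

The maximum principle, followed by $s'\to0$, gives

$$sF'^2\le5I(F)^2\lesssim F(1-F). \tag{S3}$$

Along the process, define the force $m=v/\lambda\ge0$ and the mean gap $g=h+v\ge0$. Itô's formula gives

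$$dm=-\frac F\lambda\,dB,\qquad dg=(1-F)\,dB,\qquad dF=-aF(1-F)\,dq+F'\,dB. \tag{S4}$$

With $A=\mathbb E[F(1-F)]$ and $\Omega=F'^2-2aF^2(1-F)$, it follows that

$$(\mathbb EF)'=aA,\qquad A'=aA+\mathbb E\Omega,\qquad (\mathbb E[mg])'=A/\lambda,\qquad \Gamma'=(1-\rho\,\mathbb EF^2)/\lambda^2. \tag{S5}$$

By (S1), $mg\le s/\lambda$. For $s\le\Delta$ we have $f=\log\Phi(t)$ and $u=u_1$, so that

$$mg=F=u_1(t+u_1). \tag{S6}$$

By Girsanov's theorem and Eq. (1), the path between times $r>s$ has the following density with respect to Brownian motion:

$$\exp\Big[x(s)f(s,h_s)-x(r)f(r,h_r)-\int_{(s,r]}f\,d\mu\Big].$$

The function $f$ is negative and increasing in $h$, and a Brownian bridge is increasing in its endpoint. Hence the density of $h_s$ is

$$e^{x(s)f(s,h)}\,\phi_{1-s}(h-\sigma)\,R_s(h),\qquad\text{with }R_s\text{ nonincreasing}. \tag{S7}$$

Also, the transition density from $(r,h)$ to $(\Delta,h')$ is at least

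$$\phi_{r-\Delta}(h'-h)\,\Phi(h'/\sqrt\Delta). \tag{S8}$$

### Consequences of stationarity

Write $\bar v=v(1,\sigma)=p\lambda(1)$. By (S1), $\bar v\asymp1$. Since $\Gamma(1)=\rho p^2>0$, Eq. (3) excludes $1$ from the support. Thus $\Gamma=0$ and $\Gamma'\ge0$ on the support. At its largest point $\bar s$, the bound $\mathbb Em^2\ge p^2$ gives $1-\bar s\ge\rho\bar v^2$. So $\lambda$ is constant on an interval $[1-c,1]$, with $c$ independent of $\varepsilon$. The same holds for $\gamma$.

For a profile $\nu$, define

$$\mathcal L_s(\nu)=\int_s^1\frac{1-\rho\,\mathbb EF^2}{\nu}-\frac{\rho\bar v^2}{\nu(1)},$$

and define $\mathcal L^J_s(\nu)$ in the same way from the jamming solution.

**Lemma 1.** We have $\mathcal L_\Delta(\nu)\ge0$, $\mathcal L_\Delta(\lambda)=0$ and $\mathcal L_0(\gamma)\ge0$. For $0<s\le s_0$, we have $\mathcal L^J_s(\nu)\ge0$ and $\mathcal L^J_s(\gamma)=0$.

*Proof.* Put $\psi=\lambda^2/\nu$. Two integrations by parts give

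$$\mathcal L_\Delta(\nu)=\int_\Delta^1\psi\Gamma'-\psi(1)\Gamma(1)=-\psi'(1)\mathcal G(1)+\int_\Delta^1\mathcal G\,d\psi'.$$

Here $\psi'(1)\le0$, and as measures

$$\psi''=2\frac\lambda\nu\lambda''-\frac{\lambda^2}{\nu^2}\nu''+2\nu\big[(\lambda/\nu)'\big]^2 .$$

The first term lives where $\mathcal G=0$, and the others are nonnegative. All contributions vanish when $\nu=\lambda$. For $\nu=\gamma$ and lower limit $s\to0$, the additional boundary terms are $O((s/\gamma)|\log s|)$ at fixed $\varepsilon$, and tend to zero. The proof for $\mathcal L^J$ is the same, because $\mathcal G_J=\Gamma_J=0$ on $(0,s_0]$. ∎

Equation (S5) gives $[(\rho\mathbb EF-1)/\lambda]'=\lambda'\Gamma'$. This equals $(\lambda'\Gamma)'$, since $\Gamma$ vanishes on the support. Hence, for a constant $K$ and $s\ge\Delta$,

$$\frac{\rho\,\mathbb EF-1}{\lambda}=K+\lambda'\Gamma,\qquad \omega:=\frac{\rho A}{\lambda}=K+(\lambda\Gamma)'. \tag{S9}$$

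Integrate the second identity over $[\Delta,1]$, using (S5), (S6) and $m_1g_1=p(\sigma+\bar v)$. The result is

$$K=\rho p\sigma-1,\qquad \rho\,\mathbb E[m_\Delta g_\Delta]=1+K\Delta. \tag{S10}$$

### Gaps and forces at jamming

Denote the force and mean gap of the jamming process by $M_s$ and $G_s$, and its other quantities by a subscript $J$. Put $t_s=h_{J,s}/\sqrt s$. Our normalization is $M_1=1$, that is, $\bar v_J=\gamma(1)$.

On $(0,s_0]$ we have $\rho\,\mathbb EF_J^2=1$, so (S5) gives $A_J'=a_JA_J$. Therefore

$$A_J=K_J\gamma,\qquad \mathbb E[M_sG_s]=K_Js\qquad(s\le s_0), \tag{S11}$$

for a constant $K_J>0$. The first formula is an integrated form of the identity of Ref. [7]. Both martingales converge in $L^2$ as $s\to0$, and their limits satisfy $M_0G_0=0$.

Define the force scale $\ell(s)=\sqrt s/\gamma(s)$, and continue $\gamma$ as a multiple of $s^\beta$ for $s>1$. After time $r$, the quadratic variations of $G$ and $M$ are at most $r$ and $C\ell(r)^2$. Their later fluctuations therefore have Gaussian tails on the scales $\sqrt r$ and $\ell(r)$. Moreover, $G_r\ge t_r\sqrt r$ and $M_r\ge-t_r\ell(r)$.

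**Lemma 2.** For $0\le s\le\min(r,1)$,

$$\mathbb E\big[\min(1,\ell(r)/M_s)^2;\ G_s\le\sqrt r\big]\lesssim\gamma(r). \tag{S12}$$

For $0<s\le1$, all $R\ge1$ and some fixed $R_0$,

$$\mathbb P(|t_s|\le R)\lesssim R^C\gamma(s),\qquad \mathbb P(|t_s|\le R_0)\gtrsim\gamma(s). \tag{S13}$$

*Proof.* The bounds are immediate at scales above $s_0$. Let

$$n(r)=\sup_{s\le\min(r,1)}\mathbb P\big(M_s\le\ell(r),\,G_s\le\sqrt r\big).$$

The Gaussian tails give $n(r)\lesssim\mathbb Ee^{-ct_r^2}$. By (S2) and (S11), $\mathbb P(|t_r|\le R)\le C_R\gamma(r)$. By (S1), this probability is also at most $n(R^Cr)$ when $R\ge2$.

The quantity $\Theta=\sup_{r\ge r_0}n(r)/\gamma(r)$ is finite for $r_0>0$. Splitting the range of $t_r$ into dyadic shells gives

$$\Theta\le C_R+C\,\Theta\sum_{j\ge0}(2^{j+1}R)^Ce^{-c4^jR^2}.$$

For large $R$ this bounds $\Theta$ independently of $r_0$. Thus $n\lesssim\gamma$, which gives the first part of (S13). It also bounds the left side of (S12) by $C\ell(r)^2\sum_{j\ge0}(\gamma/\ell^2)(2^jr)$. The function $\gamma/\ell^2$ has index $3\beta-1<0$, and (S12) follows.

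Finally, $G_s=\mathbb E[G_0|\mathcal F_s]$, and $G_0>0$ requires $M_0=0$. By Cauchy–Schwarz, $G_s\lesssim\sqrt s\,e^{-ct_s^2}$ when $t_s\le0$. Then (S1) and (S2) give $F_J(1-F_J)\lesssim e^{-ct^2}$ for all $t$. For large $R_0$, the region $|t_s|>R_0$ therefore carries at most half of $A_J=K_J\gamma$. This proves the lower bound. ∎

## Supplementary Note 2: Comparison with the jamming solution

### Two identities

Drive both processes with the same Brownian motion. Put $\delta F=F(s,h_s)-F_J(s,h_{J,s})$ and $\delta v=\bar v-\bar v_J$, so that $g_1-G_1=\varepsilon+\delta v$. Define

$$\mathcal D_s(\nu)=\int_s^1\frac{\mathbb E\,\delta F^2}{\nu}+\frac{\delta v^2}{\nu(1)} .$$

By (S4), the $s$-derivatives of $\mathbb E[M(g-G)]$ and $\mathbb E[m(G-g)]$ are $-\mathbb E[F_J\delta F]/\gamma$ and $\mathbb E[F\delta F]/\lambda$. Use

$$-2F_J\delta F=\delta F^2+F_J^2-F^2,\qquad 2F\delta F=\delta F^2+F^2-F_J^2,$$

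and the same algebra for $\bar v$ and $\bar v_J$ at $s=1$. Integration gives

$$\varepsilon=\mathbb E[M_s(g_s-G_s)]+\tfrac12\mathcal D_s(\gamma)+\tfrac1{2\rho}\big[\mathcal L_s(\gamma)-\mathcal L^J_s(\gamma)\big], \tag{S14}$$

$$-p\varepsilon=\mathbb E[m_s(G_s-g_s)]+\tfrac12\mathcal D_s(\lambda)+\tfrac1{2\rho}\big[\mathcal L^J_s(\lambda)-\mathcal L_s(\lambda)\big]. \tag{S15}$$

Letting $s\to0$ in (S14) and using Lemma 1 gives a first bound,

$$\mathcal D_0(\gamma)\le2\varepsilon. \tag{S16}$$

If $\Delta\le s_0$, both brackets are nonnegative at $s=\Delta$. Write $\mathcal D=\mathcal D_\Delta(\gamma)$. Adding $p$ times (S14) to (S15) gives

$$\tfrac p2\,\mathcal D\le\Xi:=\mathbb E\big[(m_\Delta-pM_\Delta)(g_\Delta-G_\Delta)\big]. \tag{S17}$$

### Existence of the minimizer

Minimize $\mathcal S$ over the compact set of measures supported in $[\delta,1]$. A minimizer satisfies Eq. (3) on $[\delta,1]$. The only change in the preceding formulas is that $\Gamma(\Delta)\ge0$ need not vanish. Keeping this boundary term gives

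$$\mathcal L_\Delta(\lambda)=-\Delta\Gamma(\Delta)\le0,\qquad K\ge-1,\qquad \rho\,\mathbb EF(\Delta)\ge1-\Delta .$$

Suppose that $\Delta\le s_0$. Then (S15) and (S6) give $p\varepsilon\le1$. Equation (S6) also gives $F\lesssim\sqrt{u_1}$, so

$$\frac1{2\rho}\le\mathbb EF(\Delta)\lesssim(p\sqrt\Delta)^{1/2}.$$

Hence $\Delta\gtrsim\varepsilon^2$, uniformly in $\delta$. The constraint is therefore inactive for small $\delta$, and the minimizer is stationary.

### Closeness of the profiles

**Lemma 3.** Let $\Psi=\log(p\lambda/\gamma)$. If $\mathcal D_{s_1}(\gamma)\le d$ with $s_1\le1/4$, then for $s\ge s_1$

$$\int_s^{\min(2s,1)}\Psi^2\lesssim d,\qquad\text{and}\qquad|\Psi(s)|\lesssim(d/s)^{1/3}\ \text{ if }s\ge d .$$

*Proof.* Put $y(s)^2=\mathbb E\,\delta F^2/\gamma(s)$, so that $\int_{s_1}^1y^2\le d$. Fix $r$, and let $\zeta=\mathbf 1\{|t_r|\le R_0\}$. For $s\in[r/4,r]$, define

$$b(s)=\mathbb E[\zeta F_J(1-F_J)],\qquad e(s)=\mathbb E[\zeta\,\delta F].$$

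By (S13), $\mathbb E\zeta\asymp\gamma(r)$, so $|e|\lesssim\gamma y$. The drift is at most $(|h|+\sqrt s)/s$. A path with $\zeta=1$ therefore keeps $|t_s|$ bounded on this interval with probability bounded below. Hence $b\asymp\gamma$. Itô's formula and (S3) give $|b'|\lesssim\gamma/s$.

Since $\Psi'=a-a_J$, Eq. (S4) gives $e'=b\Psi'+O(\gamma y/s)$. Thus $\Psi'=(e/b)'+O(y/s)$, and

$$|\Psi(s)-\Psi(r)|\lesssim y(s)+y(r)+\int_s^r y(s')\,\frac{ds'}{s'}.$$

Choose $r_0\in[1-c,1]$ and $r_j\in[2^{-j-1},2^{-j}]$ such that $y(r_j)^2\lesssim2^jd$. Both profiles are constant on $[1-c,1]$, so $\Psi(r_0)=\log(\bar v/\bar v_J)=O(\sqrt d)$. Chaining through the $r_j$ gives $|\Psi(s)|\lesssim y(s)+\sqrt{d/s}$, which proves the first bound. The second follows from the first and $|\Psi'|\le1/s$. ∎

By (S16), $\lambda\asymp\gamma/p$ on $[2\varepsilon,1]$. This has two consequences.

First, $\Delta\lesssim\varepsilon$. Indeed, $\lambda$ is linear below $\Delta$, whereas $\gamma(s)/s$ has negative index. In particular $\Delta\le s_0$, so (S17) applies.

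Second, the support has a point in $[2\Delta,C\varepsilon]$. If $\lambda$ were affine on $[s,b^2s]$, it would satisfy $\lambda(bs)\le\lambda(s)+\lambda(b^2s)/b$. For a large fixed $b$ and $s\ge2\varepsilon$, this contradicts $0<\beta<1$.

### The innermost level

If the stability eigenvalue vanished at $\Delta$, that is, if $\Gamma'(\Delta)=0$, the next lemma would follow at once from (S9). We do not assume this, so we must exclude a long gap in the support above $\Delta$. Gaps are excluded in other settings in Refs. [8,17].

**Lemma 4.** $A(\Delta)\lesssim p\Delta$.

*Proof.* By (S9), $\omega\ge K$ at support points, and $\omega$ averages to $K$ between any two of them. In particular $K>0$. By (S5), $\omega'=\rho\,\mathbb E\Omega/\lambda\ge-2a\omega$, so $\lambda^2\omega$ is nondecreasing.

Let $s_2\lesssim\varepsilon$ be the first support point that is at least $2\Delta$. Averaging over $[\Delta,s_2]$ gives

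$$\omega(\Delta)\le K\big(\lambda(s_2)/\Delta\big)^2 .$$

Since $K\lesssim p$, it suffices to bound $\lambda(s_2)/\Delta$.

Suppose that this ratio diverges along a sequence $\varepsilon\to0$. Then $s_2$ is the upper end of a gap $(s_1,s_2)$ with $s_1<2\Delta$, on which $x$ is constant. Moreover $s_1/s_2\to0$ and $\lambda(s_1)/(xs_2)\to0$. Fix $\eta>0$. We claim that eventually

$$\mathbb E\Omega\le-\frac{A}{4s}\qquad\text{on }[\eta s_2,s_2]. \tag{S18}$$

This gives $\omega(s)\ge K(s_2/s)^{1/4}$ on that interval. The average of $\omega$ over the gap is then at least $\frac43(1-\eta^{3/4})K$. For small $\eta$ this exceeds $K$, a contradiction.

To prove (S18), note that $Z=e^{xf}$ solves the heat equation on the gap. By (S1), for $s_1\le s\le s_2$,

$$\Phi(t)\le Z\le\exp\big[-x\min(h,0)^2/2\lambda(s)\big].$$

On the scale $\sqrt{s_2}$, the function $Z(s_1,\cdot)$ thus tends to a step. On $[\eta s_2,s_2]$ we therefore have $sa\to1$ and $Z\to\Phi(t)$, locally uniformly in $t$ with all derivatives. Hence $u\to u_1$ in the same sense.

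A nonincreasing function is a mixture of indicators of half-lines. By (S7), it suffices to show that $\int_{-\infty}^bQ\,dt\le0$ for every $b\le\infty$, where

$$Q=\Big[s\Omega+\tfrac14F(1-F)\Big]\,Z\,\frac{\phi_{1-s}(t\sqrt s-\sigma)}{\phi_{1-s}(\sigma)} .$$

By (S2) and (S3), there is a fixed $t_0$ such that $sF'^2\le(1-F)/4$ and $2saF^2\ge1$ for $t\le-t_0$. There $Q<0$, which settles the case $b\le-t_0$.

The function $Q$ has uniform Gaussian tails: on the right by (S2) and (S3), and on the left by the bound on $Z$. It therefore converges in $L^1$ to the function $Q_1$ computed from $u_1$ and $Z=\Phi$.

For that limit, put $k(t)=\Phi F(1-F)$. The identity $(\partial_q+L)[F(1-F)]=-aF(1-F)-\Omega$ and the heat equation for $Z$ give

$$Q_1=-\tfrac12\,\frac{d}{dt}\Big(\frac{dk}{dt}+tk\Big)-\tfrac14k .$$

By (S6), $k/\phi=(t+u_1)(1-F)$, which is a product of positive increasing functions. Hence $dk/dt+tk\ge0$. For every $b\ge-t_0$ we obtain

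$$\int_{-\infty}^bQ_1\le-\frac14\int_{-\infty}^{-t_0}k<0 .$$

This bound is uniform in $b$, and (S18) follows. ∎

### The contact term

Set

$$S=C_0\max(\mathcal D,\Delta),\qquad \Lambda=S/\Delta,$$

where $C_0\ge9$ is a large constant. We know that $S\lesssim\varepsilon$, and that $\lambda\asymp\gamma/p$ on $[S,1]$. Our goal is to bound $\Lambda$.

There is an $r\in[S,2S]$ with $\mathbb E\,\delta F^2\lesssim\gamma(S)/C_0$. For large $C_0$, Eqs. (S13) and (S2) and Chebyshev's inequality show that $F(r,h_r)$ is bounded away from $0$ and $1$ with probability $\gtrsim\gamma(S)$. On this event $|h_r|\lesssim\sqrt r$. Then (S8) gives $A(\Delta)\gtrsim\gamma(S)\sqrt{\Delta/S}$. With Lemma 4,

$$\gamma(S)\lesssim p\sqrt{\Delta S}=pS\Lambda^{-1/2},\qquad\text{that is,}\qquad p\,\ell(S)\sqrt\Delta\gtrsim1. \tag{S19}$$

At time $\Delta$, the gap $g$ is a decreasing function of $m$, by (S6). Let $\hat g(m)$ be this function capped at its value for $t=0$, which is $u_1(0)\sqrt\Delta<\sqrt\Delta$. The explicit form of $u_1$ gives

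$$\hat g(m)\le\min(\sqrt\Delta,1/m),\qquad |d\hat g/dm|\lesssim m^{-2},\qquad 0\le m(g-\hat g)\lesssim F(1-F).$$

Introduce a variable that depends only on the jamming path:

$$T=\hat g(pM_\Delta)\,\mathbf 1\{t_\Delta\le2\}.$$

At time $\Delta$, monotonicity of $\hat g$ gives

$$(m-pM)(g-G)\le m\big(g-\hat g(m)\big)+(m-pM)\big(\hat g(pM)-G\big).$$

When $t_\Delta>2$ we have $G>2\hat g$. In both cases, the last product is therefore at most $(m-pM)T-\frac12mG+pMG$. Using Lemma 4 and (S11),

$$\Xi+\tfrac12\mathbb E[m_\Delta G_\Delta]\le Cp\Delta+Y,\qquad Y=\mathbb E[(m_\Delta-pM_\Delta)T]. \tag{S20}$$

The martingale $m-pM$ starts from zero, so $Y$ is a covariance. We bound it through the conditional fluctuations of $T$.

**Lemma 5.** We have $\mathbb ET^2\lesssim\Delta\gamma(S)$. For each fixed $\eta>0$ and all $s\in[S,1]$,

$$V(s):=\mathbb E\big[\operatorname{Var}(T|\mathcal F_s)^{1/2}\big]\lesssim\sqrt{\Delta\gamma(S)\gamma(s)}\,\Big(\frac s\Delta\Big)^\eta+\frac{\gamma(s)}{p\,\ell(s)} .$$

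*Proof.* If $T\ne0$, then $G_\Delta\le3\sqrt\Delta\le\sqrt S$. By (S19), $T\lesssim\sqrt\Delta\min(1,\ell(S)/M_\Delta)$. The first claim follows from (S12).

Let $R=R_1(s/\Delta)^{\eta_1}$, with $R_1$ large and $\eta_1$ small. We distinguish three regions.

- *$|t_s|\le R$.* Cauchy–Schwarz and (S13) bound the contribution by $[CR^C\gamma(s)\mathbb ET^2]^{1/2}$. This gives the first term.

- *$t_s>R$.* The conditional probability that $T\ne0$ is $\lesssim e^{-ct_s^2}$. By (S13), the contribution is $\lesssim\sqrt\Delta\,\gamma(s)e^{-cR^2}$. This is bounded by the first term, because $\gamma(s)/\gamma(S)\le s/\Delta$.

- *$t_s<-R$.* Outside an event of conditional probability $\lesssim e^{-ct_s^2}$, we have $M_\Delta\ge M_s/2>\ell(\Delta)$. Then $t_\Delta<0$, and
$$|T-\hat g(pM_s)|\lesssim\frac{|M_\Delta-M_s|}{pM_s^2}.$$
The conditional standard deviation of $T$ is thus $\lesssim\ell(s)/(pM_s^2)+\sqrt\Delta\,e^{-ct_s^2}$. By (S12), the first part contributes $\lesssim\gamma(s)/(p\ell(s))$. The second is treated as in the previous region. ∎

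Consider a martingale increment that starts at time $s$ and has quadratic variation at most $w^2$. By conditional Cauchy–Schwarz, its covariance with $T$ is at most $wV(s)$ in absolute value. Fix $\eta<\min(\beta/2,1/8)$, and split

$$m_\Delta-pM_\Delta=-\int\Big(\frac F\lambda-\frac{pF_J}\gamma\Big)dB$$

into three parts.

*Times in $[\Delta,S]$.* Here $\lambda\ge\Delta$, and concavity gives $\lambda(s)\ge s\lambda(S)/S$. With (S19),

$$\frac1{\lambda(s)}\lesssim\frac p{\gamma(S)}\min\big(\sqrt\Lambda,\,S/s\big).$$

Integrating the square, we may take $w\lesssim p\ell(S)\Lambda^{1/4}$. The contribution to $|Y|$ is

$$\lesssim p\sqrt{\Delta S}\,\Lambda^{1/4+\eta}+\gamma(S)\Lambda^{1/4}\lesssim pS\Lambda^{-1/8}.$$

*Times in $[S,1]$, the term $\delta F/\lambda$.* Its integral has variance $\lesssim p^2\mathcal D/\gamma(S)$. The bound on $\mathbb ET^2$ gives a contribution $\lesssim p\sqrt{\Delta\mathcal D}\le pS\Lambda^{-1/2}$.

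*Times in $[S,1]$, the term $(1/\lambda-p/\gamma)F_J$.* On the dyadic block $[s/2,s]\cap[S,1]$, Lemma 3 allows $w\lesssim p\sqrt{\mathcal D}/\gamma(s)$. The total contribution is bounded by a constant times

$$\sum_{s=2^{-j}\ge S}\bigg[p\sqrt{\Delta\mathcal D}\,\Big(\frac{\gamma(S)}{\gamma(s)}\Big)^{1/2}\Big(\frac s\Delta\Big)^\eta+\sqrt{\mathcal D}\,\frac{\gamma(s)}{\sqrt s}\bigg]\lesssim p\sqrt{\Delta\mathcal D}\,\Lambda^\eta+\gamma(S).$$

Both summands have negative index in $s$, which justifies the last step. By (S19), the result is $\lesssim pS\Lambda^{-1/8}$.

Combining the three parts with (S17) and (S20) gives

$$p\,\mathcal D\lesssim\Xi+\tfrac12\mathbb E[m_\Delta G_\Delta]\lesssim pS\Lambda^{-1/8}. \tag{S21}$$

### Proof of the theorem

*(i)* Either $S=C_0\Delta$, or $S=C_0\mathcal D$ and (S21) bounds $\Lambda$. In both cases,

$$\mathcal D\lesssim\Delta\asymp S .$$

Since $\Delta\le\lambda(S)\le S$ and $\lambda(S)\asymp\gamma(S)/p$, we obtain Eq. (4). The function $\gamma(s)/s$ has index $\beta-1$, so $p\to\infty$ and $\Delta=p^{-\kappa+o(1)}$.

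*(ii)* Equation (5) is Lemma 3 with $d=C\Delta$; for $s\asymp\Delta$ it follows from Eq. (4). For fixed $b>1$, concavity places $x(s)$ between the slopes of the chords of $\lambda$ over $[s,bs]$ and $[s/b,s]$. Use Eq. (5) and regular variation, and then let $b\to1$. This gives the first form of Eq. (6). The second follows from Eq. (4).

*(iii)* Equations (S15) and (S10) give $\rho p\varepsilon\le1+K\Delta$. Conversely, (S14) and (S11) give, at time $\Delta$,

$$p\varepsilon\ge\mathbb E[mg]-\mathbb E[(m-pM)g]-pK_J\Delta .$$

Since $\Xi\ge0$, Eq. (S21) gives $\mathbb E[(m-pM)g]\le\Xi+\mathbb E[mG]\lesssim p\Delta$. Equation (S10) completes the lower bound.

*(iv)* By (S4), Lemma 3 and $\mathcal D\lesssim\Delta$,

$$\mathbb E(g_\Delta-G_0)^2\lesssim\varepsilon^2+\Delta,\qquad \mathbb E(m_\Delta/p-M_0)^2\lesssim\ell(\Delta)^2 .$$

Both tend to zero. Given $\mathcal F_\Delta$, the gap $h_0$ is a Gaussian of mean $h_\Delta$ and variance $\Delta$, conditioned to be positive. Its conditional mean is $g_\Delta$ and its conditional variance is at most $\Delta$. Hence $h_0\to G_0$ in $L^2$.

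The conditional density of $ph_0$ at $z>0$ is proportional to

$$\exp\Big[\frac{h_\Delta}{p\Delta}\,z-\frac{z^2}{2p^2\Delta}\Big].$$

We have $p^2\Delta\to\infty$, because $\kappa<2$. Also $h_\Delta=g_\Delta-\Delta m_\Delta$, with $0\le g_\Delta\le1/m_\Delta$. On $\{M_0>0\}$, it follows that $h_\Delta/(p\Delta)\to-M_0$ in probability. There $ph_0$ becomes exponential with rate $M_0$.

On $\{M_0=0\}$, Eq. (S12) shows that $G_0>0$ almost surely, so $ph_0\to\infty$. This proves the limit in Eq. (7).

Finally, $t_s\to-\infty$ on $\{M_0>0\}$ and $t_s\to+\infty$ on $\{G_0>0\}$. By (S2), $F_J\to\mathbf 1\{M_0>0\}$. The marginality condition $\rho\,\mathbb EF_J^2=1$ then gives $\mathbb P(M_0>0)=1/\rho$. ∎

## References

1. P. Charbonneau, J. Kurchan, G. Parisi, P. Urbani and F. Zamponi, Fractal free energy landscapes in structural glasses, *Nat. Commun.* **5**, 3725 (2014).
2. P. Charbonneau, J. Kurchan, G. Parisi, P. Urbani and F. Zamponi, *J. Stat. Mech.* P10009 (2014).
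3. C. Brito and M. Wyart, *J. Chem. Phys.* **131**, 024504 (2009).
4. E. DeGiuli, E. Lerner, C. Brito and M. Wyart, *Proc. Natl. Acad. Sci. USA* **111**, 17054 (2014).
5. S. Franz and G. Parisi, *J. Phys. A* **49**, 145001 (2016).
6. S. Franz, G. Parisi, M. Sevelev, P. Urbani and F. Zamponi, *SciPost Phys.* **2**, 019 (2017).
7. G. Parisi and F. Zamponi, A proof of an identity for the critical exponents of jamming, arXiv:2606.03300 (2026).
8. OpenAI, Microscopic jamming in the negative spherical perceptron, preprint dated 24 September 2026, github.com/openai/math.
9. G. Györgyi and P. Reimann, *Phys. Rev. Lett.* **79**, 2746 (1997).
10. A. El Alaoui and M. Sellke, Algorithmic pure states for the negative spherical perceptron, arXiv:2010.15811.
11. A. Auffinger and W.-K. Chen, *Commun. Math. Phys.* **335**, 1429 (2015).
12. A. Donev, S. Torquato and F. H. Stillinger, *Phys. Rev. E* **71**, 011105 (2005).
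13. J.-C. Mourrat, Un-inverting the Parisi formula, arXiv:2308.10715.
14. A. Montanari and K. Zhou, Which exceptional low-dimensional projections of a Gaussian point cloud can be found in polynomial time?, arXiv:2406.02970.
15. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).
16. D. Bakry and M. Ledoux, *Invent. Math.* **123**, 259 (1996).
17. P. Lopatto, Full replica symmetry breaking in the Sherrington–Kirkpatrick model, arXiv:2607.11756 (2026).
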